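\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\cX{{\mathcal X}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\mF{{\mathbb F}}
\def\mE{{\mathbb E}}
\def\bG{{\mathbf G}}
\def\bK{{\mathbf K}}
\def\bY{{\mathbf Y}}
\def\bS{{\mathbf S}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\hT{\widehat T}
\def\hK{\widehat K}
\def\eps{\varepsilon}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Coherent configurations of almost simple primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple primitive permutation group in a non-standard
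action, and let $\cX$ be its coherent configuration. It is proved that $\cX$
is determined up to isomorphism by its $m$-dimensional intersection numbers,
where $m$ is an absolute constant. This is deduced from a combinatorial form
of the Cameron--Kantor conjecture: unless $G$ is $2$-transitive, the base
number of $\cX$ is bounded by an absolute constant. There is no restriction
on the type of the socle, its rank, or the order of the field. As a
consequence, isomorphism of these configurations can be tested in polynomial
time. The proof uses a bound for the base number of an arbitrary coherent
configuration in terms of the indistinguishing numbers of nearby points.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic questions about an association scheme is which numerical
parameters determine it up to isomorphism~\cite{BCN}. The intersection
numbers are often not enough. For this reason Evdokimov and
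Ponomarenko~\cite{EP00} introduced the $m$-dimensional intersection numbers,
and called a coherent configuration {\it $m$-separable} if these numbers
determine it (see Section~\ref{s:cc}). No single $m$ serves all coherent
configurations, but $m=2$ suffices for the Johnson, Hamming and Grassmann
schemes~\cite{EP00,EP09}.\medskip

Ponomarenko and Vasil'ev~\cite{PV} proposed to look for such
characterizations, with small $m$, of the configurations
\begin{equation}\label{e:inv}
\cX=\inv(G,\Omega)
\end{equation}
formed by the orbits on $\Omega\times\Omega$ of a group $G$ with a
$(B,N)$-pair. They proved $2$-separability for a simple group of Lie type
acting on the cosets of a Cartan subgroup, with lower bounds on the rank and
the field in the classical case. Their method needs the valencies of $\cX$
to be small compared with its degree. Among later results, the closest one
concerns the Hollmann schemes, which come from primitive actions of groups
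with socle $\mathrm{PSL}_2(2^f)$~\cite{CHPV}.\medskip

Here we study the configurations~\eqref{e:inv} for primitive actions of all
almost simple groups. The only restriction is the one customary in the theory
of bases.

\begin{definition}
An almost simple primitive group $G\le\sym(\Omega)$ with socle $T$ and point
stabilizer $H$ is {\rm standard} if one of the following holds:
\begin{enumerate}
\item $T=A_N$ and $\Omega$ is an orbit of subsets or partitions of
$\{1,\ldots,N\}$;
\item $T$ is classical and $H\cap T$ is the stabilizer of a subspace of the
natural module, or the intersection of two such stabilizers;
\item $T=\mathrm{Sp}_N(2^f)$ and $H\cap T=\mathrm{O}^\pm_N(2^f)$.
\end{enumerate}
Every other almost simple primitive group is {\rm non-standard}.
\end{definition}

In particular, all primitive actions of exceptional groups of Lie type are
non-standard, including the actions on the vertices of their buildings.

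\begin{theorem}\label{t:sep}
There is an absolute constant $m$ such that the coherent configuration of
every non-standard group is $m$-separable.
\end{theorem}

This comes from a stronger statement about bases. Cameron and
Kantor~\cite{CK} conjectured that the base size $b(G)$ of a non-standard
group is bounded by an absolute constant. Liebeck and Shalev~\cite{LSh}
proved the conjecture, and the best constant is now known to be~$7$
(see~\cite{Bu}). The combinatorial counterpart of $b(G)$ is the {\it base
number} $b(\cX)$, called the EP-dimension in~\cite{BC}. It is the least number
of points whose individualization, followed by the Weisfeiler--Leman
refinement, separates all the points. One always has $b(G)\le b(\cX)$. There
is no bound in the other direction, because $\cX$ records only the orbits on
pairs: a Suzuki group in its $2$-transitive action of degree $n$ has $b(G)=3$
and $b(\cX)=n-1$. Our main result says that, for non-standard groups,
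$2$-transitivity is the only obstruction.

\begin{theorem}\label{t:base}
There is an absolute constant $b_0$ with the following property. If $\cX$ is
the coherent configuration of a non-standard group that is not
$2$-transitive, then $b(\cX)\le b_0$.
\end{theorem}

Standard groups have to be excluded, since already $b(G)$ is unbounded for
them. The refinement cannot be omitted either. Without it one obtains the
orbit dimension~\cite{BC,DS}, which is unbounded on every infinite family of
groups of bounded permutation rank. Theorem~\ref{t:base} contains the
Liebeck--Shalev theorem for the groups that are not $2$-transitive. The proof
does not use that theorem, but it does use the classification of finite
simple groups.\medskip

Both theorems follow from results proved in the body of the paper. Since
$b(\cX)<|\Omega|$, finitely many groups can be ignored in
Theorem~\ref{t:base}. Alternating socles are covered by Theorem~\ref{t:alt}
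below, and classical socles of large dimension by Theorem~\ref{t:large}. In
the remaining cases $T$ is of Lie type and has bounded rank. If $H\cap T$ is
not parabolic, then Theorem~\ref{t:bounded} applies. If it is parabolic, then
$T$ is exceptional and Theorem~\ref{t:par} applies. This proves
Theorem~\ref{t:base}. The configuration of a $2$-transitive group has
rank~$2$ and is separable, so Theorem~\ref{t:sep} follows by
Theorem~\ref{t:EP}.\medskip

As in~\cite{PV}, the central quantity is the indistinguishing number, or
rather its ratio $\rho$ to the degree $n$. The argument of Babai~\cite{Ba}
with random points gives $b(\cX)=O(\log n/\log\rho^{-1})$, and we show that
this is bounded for non-parabolic actions of bounded rank. It does not
suffice elsewhere. In parabolic actions $\rho$ is close to~$1$, and we replace
random points by random lines, which are made rigid by projectivities. For
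classical groups of dimension $N$ over $\mF_q$, the degree can be exponential
in $N^2\log q$ while $\rho\ge q^{-O(N)}$. There we use
Theorem~\ref{t:local}, in which $n$ is replaced by the valency of a connected
relation. The hardest step is to prove a bound $q^{-\eps N}$ for stabilizers
such as $\mathrm{Sp}_N(q)<\mathrm{SL}_N(q)$, whose order is about
$|G|^{1/2}$. It is obtained by showing that a perturbation of small rank
almost always changes a certain characteristic polynomial.\medskip

For alternating socles the method gives the exact value. The corresponding
statement for $b(G)$ is due to Cameron and Kantor~\cite{CK}.

\begin{theorem}\label{t:alt}
Let $\cX$ be the coherent configuration of a non-standard group with socle
$A_N$. If $N$ is sufficiently large, then $b(\cX)=2$.
\end{theorem}

We have not estimated the constants $m$ and $b_0$. We also do not know
whether Theorem~\ref{t:sep} extends to all standard groups; the Johnson and
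Grassmann schemes suggest that it does.\medskip

Theorem~\ref{t:base} has an algorithmic consequence. Regard a coherent
configuration as a complete graph whose arcs are colored by the basis
relations.

\begin{theorem}\label{t:alg}
Given the colored graph of a configuration as in Theorem~\ref{t:base} and an
arbitrary colored graph, all color preserving isomorphisms between them can
be listed in polynomial time.
\end{theorem}

Section~\ref{s:cc} contains the definitions and two lemmas on double cosets,
and Section~\ref{s:cond} the general bounds for the base number. Groups of
bounded rank are treated in Sections~\ref{s:bounded} and~\ref{s:par}, and
classical groups of large dimension in Sections~\ref{s:large}
and~\ref{s:quad}. The last two sections prove Theorems~\ref{t:alt}
and~\ref{t:alg}.\medskip

{\bf Notation.}
The set $\Omega$ is finite and $n=|\Omega|$.

Random elements of finite sets are uniform and independent; $\Pr$ and $\mE$
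denote probability and expectation.

The letter $\eps$ stands for a small positive constant, not necessarily the
same at each occurrence.

In Sections~\ref{s:bounded}--\ref{s:alt}, the group $G\le\sym(\Omega)$ is
almost simple and primitive, $T$ is its socle, $H=G_\alpha$ is a point
stabilizer, and $\cX=\inv(G)$. Note that $H=N_G(K)$ for every nontrivial
normal subgroup $K$ of $H$.

\section{Coherent configurations}\label{s:cc}

\subsection{Main definitions}
Let $S$ be a partition of $\Omega\times\Omega$, and let $r(\alpha,\beta)$ be
the class containing $(\alpha,\beta)$. Suppose that $S$ is closed under
transposition and that the diagonal is a union of classes. Then
$\cX=(\Omega,S)$ is a {\it coherent configuration} if, for all $r,s\in S$,
the number of points $\gamma$ with $r(\alpha,\gamma)=r$ and
$r(\gamma,\beta)=s$ depends only on $r$, $s$ and $r(\alpha,\beta)$. These
numbers are the {\it intersection numbers}. The classes are the {\it basis
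relations}, and their unions are the {\it relations} of $\cX$. The classes on
the diagonal split $\Omega$ into {\it fibers}. The orbits of a group
$G\le\sym(\Omega)$ on $\Omega\times\Omega$ form a coherent configuration
$\inv(G)$.

\subsection{Point extensions and the base number}
For $A\subseteq\Omega$, let $\cX_A$ be the coarsest coherent configuration
that refines $\cX$ and has every point of $A$ as a fiber. The set $A$ is a
{\it base} if all fibers of $\cX_A$ are singletons, and $b(\cX)$ is the least
size of a base.

We call a binary relation {\it $A$-definable} if it is a relation of $\cX_A$.
A subset of $\Omega$ is $A$-definable if it is a union of fibers of $\cX_A$,
and a point is $A$-definable if it forms a fiber. Definability is preserved
by Boolean operations, by composition of relations, by restriction of a
relation to the product of two sets, and by taking the image of a set under a
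relation.

\subsection{Indistinguishing number}
A point $\gamma$ {\it distinguishes} $\alpha$ and $\beta$ if
$r(\gamma,\alpha)\ne r(\gamma,\beta)$. Two points distinguished by an
$A$-definable point lie in different fibers of $\cX_A$. Let
$\rho(\alpha,\beta)$ be the proportion of points that do not distinguish
$\alpha$ and $\beta$, and let $\rho(\cX)$ be its maximum over
$\alpha\ne\beta$. Thus $n\rho(\cX)$ is the indistinguishing number
of~\cite{MP}.

For a subgroup $K$ of a finite group $L$ and $y\in L$, put
$$
\rho_K(y)=\Pr_{g\in L}\,[KygK=KgK],\qquad
\eta(L,K)=\sum_{C}\frac{|C\cap K|^2}{|C|},
$$
where $C$ runs over the nontrivial conjugacy classes of $L$. Suppose that $L$
is transitive on $\Omega$, $K=L_\alpha$ and $\cX=\inv(L)$. Writing
$\gamma=\alpha^{g^{-1}}$, we see that $\rho(\alpha,\alpha^y)=\rho_K(y)$.

Sums like $\eta$ are the usual tool for bounding $b(G)$, see~\cite{LSh}. They
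also control the indistinguishing number.

\begin{lemma}\label{l:eta}
If $y\in L\setminus K$ and $\eta=\eta(L,K)$, then
$\rho_K(y)^2\le\eta(1+\eta)$.
\end{lemma}

\begin{proof}
For $X,Y\subseteq L$, put
$$
\langle X,Y\rangle=\mE_g|X\cap Y^g|=\sum_C\frac{|C\cap X|\,|C\cap Y|}{|C|},
$$
where the sum is over all classes. The equality $KygK=KgK$ means that $Ky$
meets $gKg^{-1}$. Since $1\notin Ky$, the Cauchy--Schwarz inequality gives
$$
\rho_K(y)^2\le\langle Ky,K\setminus\{1\}\rangle^2\le\eta\,\langle Ky,Ky\rangle.
$$
The set $Ky\cap(Ky)^g$ is empty or is a coset of $K\cap K^g$. Hence
$\langle Ky,Ky\rangle\le\langle K,K\rangle=1+\eta$.
\end{proof}

The next lemma allows us to pass to a smaller group and a smaller stabilizer.

\begin{lemma}\label{l:pass}
Let a finite group $L$ act transitively on $\Omega$, not necessarily
faithfully, and preserve every basis relation of $\cX$. Let $K\le L_\alpha$.
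Suppose that each set $\{g\in L:\ r(\alpha,\alpha^g)=s\}$, $s\in S$, consists
of at most $m$ double $K$-cosets. Then
$$
\rho(\alpha,\alpha^x)^2\le m\,\mE_{h\in K}\,\rho_K(xhx^{-1})
\quad\text{for all }x\in L.
$$
\end{lemma}

\begin{proof}
For $g\in L$ and a double coset $Y$, put $p_g(Y)=\Pr_{h\in K}[xhg\in Y]$.
Since $hg$ is uniform in $L$ together with $g$,
$$
\rho(\alpha,\alpha^x)=
\Pr_{g,h}\,[r(\alpha,\alpha^{xhg})=r(\alpha,\alpha^{g})].
$$
For fixed $g$, this probability is a sum of at most $m$ numbers $p_g(Y)$.
Therefore
$$
\rho(\alpha,\alpha^x)^2\le m\,\mE_g\sum_Yp_g(Y)^2
=m\Pr_{g,h,h'}[KxhgK=Kxh'gK].
$$
It remains to take $xh'g$ as the new variable $g$.
\end{proof}

Let $\cX=\inv(G)$, $H=G_\alpha$, and let $T\le G$ be transitive. If $K\le T$
is normal in $H$, then the lemma applies with $L=T$ and $m=|H:K|^2$. Separating
the elements $h$ with $xhx^{-1}\in K$, we get
\begin{equation}\label{e:pass}
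\rho(\cX)^2\le|H:K|^2\Bigl(\max_{x\in T\setminus H}\frac1{|K:K\cap K^x|}
+\max_{y\in T\setminus K}\rho_K(y)\Bigr).
\end{equation}

\subsection{Multidimensional intersection numbers}
An {\it algebraic isomorphism} between two coherent configurations is a
bijection of their basis relations that preserves the intersection numbers. A
configuration is {\it separable} if every algebraic isomorphism from it is
induced by a bijection of the points. The {\it $m$-extension} of $\cX$ is the
coarsest coherent configuration on $\Omega^m$ that refines the $m$-th tensor
power of $\cX$ and has the diagonal of $\Omega^m$ as a union of fibers. Its
intersection numbers are the $m$-dimensional intersection numbers of $\cX$.
For {\it $m$-separability} one considers only the algebraic isomorphisms that
extend to the $m$-extensions. We need just the following consequence
of~\cite[Theorems~3.3 and~5.10]{EP09}.

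\begin{theorem}\label{t:EP}
A coherent configuration $\cX$ is $m$-separable for every $m\ge b(\cX)+1$.
\end{theorem}

\section{Sufficient conditions for a small base}\label{s:cond}

The first bound is the argument of~\cite{Ba}, applied to a set rather than to
a point.

\begin{lemma}\label{l:random}
Let $\cX=\inv(G)$, $T\le G$, $A\subseteq\Omega$ and $\eps>0$. Suppose that,
for a random $g\in T$, any two distinct points lie in the same fiber of
$\cX_{A^g}$ with probability at most $n^{-\eps}$. Then
$b(\cX)\le|A|\lceil2/\eps\rceil$. In particular, if $G$ is transitive and
$\rho(\cX)\le n^{-\eps}$, then $b(\cX)\le\lceil2/\eps\rceil$.
\end{lemma}

\begin{proof}
There are fewer than $n^2$ pairs of distinct points. So the union of
$\lceil2/\eps\rceil$ random translates of $A$ is a base with positive
probability.
\end{proof}

The second bound combines random points with propagation along a connected
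relation. The latter idea is used in~\cite{PV} for the relations of maximal
valency.

\begin{theorem}\label{t:local}
Let $s$ be a symmetric relation of a coherent configuration $\cX$. Suppose
that the graph $(\Omega,s)$ has maximal valency and diameter at most $d$. Let
$\rho_s$ be the maximum of $\rho(\beta,\beta')$ over distinct points
$\beta,\beta'$ with a common neighbor in this graph. If
$$
d^2\rho_s^{\,t}<1-\rho(\cX)
$$
for a positive integer $t$, then $b(\cX)\le t+1$.
\end{theorem}

\begin{proof}
Fix a point $\alpha$. For each $\omega\in\Omega$, fix a path
$\alpha=\omega_0,\ldots,\omega_j=\omega$ with $j\le d$. Choose points
$\gamma_1,\ldots,\gamma_t$ at random. Say that $\omega$ is {\it reached} if,
for every $i<j$, the point $\omega_{i+1}$ is distinguished from each other
neighbor of $\omega_i$ by one of $\gamma_1,\ldots,\gamma_t$. A given point
fails to be reached with probability at most $d^2\rho_s^{\,t}$. Hence, for
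some choice of $\gamma_1,\ldots,\gamma_t$, more than $n\rho(\cX)$ points are
reached.

Put $A=\{\alpha,\gamma_1,\ldots,\gamma_t\}$, and let $\omega$ be reached. If
$\omega_i$ is $A$-definable, then so is the set of its neighbors, and hence so
is $\omega_{i+1}$. Thus $\omega$ is $A$-definable. By the definition of
$\rho(\cX)$, any two distinct points are distinguished by a reached point.
Therefore $A$ is a base.
\end{proof}

\section{Non-parabolic actions of groups of bounded rank}\label{s:bounded}

\begin{theorem}\label{t:bounded}
Let $T$ be of Lie type, and suppose that $H\cap T$ is not parabolic. Then
$b(\cX)$ is bounded in terms of the rank of $T$.
\end{theorem}

In this section all constants depend only on the rank, and $|T|$ is large.
Write $T=O^{p'}(\bG_F)$, where $\bG$ is a simple adjoint algebraic group over
$\overline{\mF}_p$ and $\bG_F$ is the group of fixed points of a Steinberg
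endomorphism $F$. We have $|\out(T)|=O(\log|T|)$. Moreover, every proper
subgroup of a simple group $T_1$ of Lie type and bounded rank has index at
least $|T_1|^\eps$.

A subset of $\bG$ is called {\it bounded} if it is given by a Boolean
combination of boundedly many equations of bounded degree in the matrix
entries. By elimination of quantifiers, a set defined from bounded sets by a
fixed first-order formula is bounded. The formula may also involve closures,
irreducible components and dimensions. We use two results of Larsen and
Pink~\cite[Theorems~0.5 and~4.2]{LP}.
\begin{enumerate}
\item[(LP1)] A finite subgroup $\Gamma$ of $\bG$ either lies in a bounded
proper closed subgroup, or satisfies $(\bG_{F_1})'\le\Gamma\le\bG_{F_1}$ for a
Steinberg endomorphism $F_1$ with $(\bG_{F_1})'$ simple.
\item[(LP2)] If $\Gamma$ is of the second kind and $Y$ is a bounded set, then
$|\Gamma\cap Y|=O(|\Gamma|^{\dim Y/\dim\bG})$.
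\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
By Lemma~\ref{l:random}, it suffices to show that $\rho(\cX)\le|T|^{-\eps}$.
Put $K=H\cap T$. Every nontrivial class of $G$ has at least $|T|^\eps$
elements, so $\eta(G,H)\le|H|^2|T|^{-\eps}$. Hence Lemma~\ref{l:eta} gives the
result if $|K|\le|T|^{\eps_0}$ for a suitable constant $\eps_0>0$. Let
$|K|>|T|^{\eps_0}$. By~\eqref{e:pass}, it is enough to verify that
\begin{equation}\label{e:two}
|K:K\cap K^y|\ge|T|^\eps\quad\text{and}\quad\rho_K(y)\le|T|^{-\eps}
\quad\text{for all }y\in T\setminus K.
\end{equation}

{\bf Case 1:} $(\bG_{F_1})'\le K\le\bG_{F_1}$ as in (LP1). The group $K'$ is
simple and $N_T(K')=K$. So $K'\not\le K^y$, which gives the first inequality.
Also $y\notin\bG_{F_1}$, that is, $w=F_1(y)^{-1}y\ne1$.

The $\bG$-class of $F_1(g)^{-1}g$ depends only on $KgK$. Therefore
$KygK=KgK$ implies $wz\in z^{\bG}$, where $z=gF_1(g)^{-1}$. If $g$ is replaced
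by $hg$ with $h\in K$, this condition becomes $w^hz\in z^{\bG}$. For fixed $z$
it defines a bounded set of elements $h\in\bG$.

This set is not dense. Otherwise the closure $Z$ of $z^{\bG}$ would satisfy
$w^{\bG}z\subseteq Z$, and hence $w^{\bG}Z\subseteq Z$. As $w^{\bG}$ generates
$\bG$, we would get $Z=\bG$, which is false. Now (LP2) with $\Gamma=K$ gives
the second inequality.\medskip

{\bf Case 2:} $K$ lies in a bounded proper closed subgroup. Every automorphism
of $T$ extends to a bijective endomorphism of $\bG$. Each bijective
endomorphism is a product of an automorphism, a power of the standard
Frobenius map, and at most one exceptional isogeny~\cite[Sections~1.15
and~2.5]{GLS}. So the family of bounded subgroups in (LP1) can be taken to be
invariant under these maps and their inverses. Let $\bK$ be the intersection
of its members containing $K$. It is defined by equations of bounded degree
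and is stable under $F$ and $H$. Since $K$ is large, $\dim\bK>0$.

By (LP2), no bounded proper closed subgroup contains $T$. Since $H$ is maximal
in $G$, it follows that
\begin{equation}\label{e:max}
\bY\cap T=K\quad\text{for each bounded $H$-stable closed subgroup $\bY$
with }\bK\le\bY<\bG.
\end{equation}
The group $\bK^\circ$ is reductive. Indeed, otherwise $O_p(K)\ne1$, and $K$ is
parabolic by the Borel--Tits theorem and the maximality of $H$. By the order
formula for finite reductive groups, $|K|$ is at least a constant multiple of
$|T|^{\dim\bK/\dim\bG}$. Applying~\eqref{e:max} to $N_{\bG}(\bK^\circ)$, we see
that $\dim(\bK\cap\bK^y)<\dim\bK$. So (LP2) with $\Gamma=T$ gives the first
inequality in~\eqref{e:two}.

Let $\bY$ be the set of all $x\in\bG$ for which $\{g:\ xg\in\bK g\bK\}$ is
dense in $\bG$. Two dense constructible sets have a dense intersection, so
$\bY$ is a subgroup. It is bounded, hence closed; it is $H$-stable and
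contains $\bK$. If $\bY\ne\bG$, then $y\notin\bY$ by~\eqref{e:max}, and (LP2)
gives the second inequality.

If $\bY=\bG$, then some double coset of $\bK^\circ$ is dense. This is
impossible by a theorem of Brundan~\cite{Br}; we recall the reason. Let $\bS$
be a maximal torus of $\bK^\circ$. There is
$g\in N_{\bG}(\bS)\setminus\bK^\circ$, for otherwise $\bK^\circ$ and $\bG$
would have the same rank and the same Weyl group, and hence the same
dimension. The points $\bK^\circ$ and $g\bK^\circ$ of the affine variety
$\bG/\bK^\circ$ are fixed by $\bS$, so their $\bK^\circ$-orbits are closed.
These orbits are distinct, and are therefore separated by an invariant
regular function. Thus no orbit is dense.
\end{proof}

\section{Parabolic actions of exceptional groups}\label{s:par}

\begin{theorem}\label{t:par}
Let $T$ be an exceptional group of Lie type, and let $H\cap T$ be parabolic.
If $G$ is not $2$-transitive, then $b(\cX)$ is bounded by an absolute
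constant.
\end{theorem}

We follow~\cite{AB} for buildings. The building of $T$ is irreducible and
Moufang, and it has rank at least~$2$ because $G$ is not $2$-transitive. Let
$I$ be its set of types, $s_i$ ($i\in I$) the generators of its Weyl group,
$w_0$ the longest element, and $\delta$ the Weyl distance. Let $q+1$ be the
least number of chambers in a panel. Then $q\ge|T|^\eps$, and we may assume
that $q$ is large.

The points of $\Omega$ are the simplices of type $J$, where $J$ is an orbit of
$G$ on $I$. The set $J$ is invariant under opposition, unless $T=E_6(q)$ and
$J$ is one of the single nodes $1,3,5,6$. In both cases we construct a set $A$
of bounded size such that, for random $g\in T$, two given distinct points lie
in the same fiber of $\cX_{A^g}$ with probability $O(1/q)$. The theorem then
follows from Lemma~\ref{l:random}.

\subsection{Types invariant under opposition}
Here opposition is a relation of $\cX$. The {\it point of a chamber} is its
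face of type $J$. The points of chambers $d$ and $c$ are opposite if and only
if $\delta(d,c)\in w_0\langle s_i:\ i\notin J\rangle$. For $i\in J$, the
chambers of an $i$-panel have pairwise distinct points; we call the set of
these points an {\it $i$-line}.

Suppose that a point $\gamma$ is opposite to the point of a chamber $c$. Then
some chamber $d$ containing $\gamma$ is opposite to $c$. One chamber of the
$i$-panel of $c$ is at distance $w_0s_i$ from $d$, and the others are at
distance $w_0$. Consequently,
\begin{equation}\label{e:line}
\text{a point is opposite to no point of a line, or to all but exactly one.}
\end{equation}
The next two steps are versions of known arguments, see~\cite{KV}
and~\cite{Kn}.\medskip

{\it A line $\ell$ is definable from any two of its points.} Let $Z$ be the
set of points opposite to neither of the two. By~\eqref{e:line}, no point of
$\ell$ has an opposite in $Z$. Let $\omega\notin\ell$. Take an apartment
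containing $\omega$ and a panel of $\ell$, and let $\gamma$ be opposite to
$\omega$ in it. Then $\gamma$ is not opposite to the two points of $\ell$ in
this apartment, so $\gamma\in Z$ by~\eqref{e:line}. Thus $\ell$ is exactly the
set of points having no opposite in $Z$.\medskip

{\it All points of a line are definable from a bounded set.} Let $\ell$ come
from an $i$-panel $\pi$ of an apartment $\Sigma$. Let $\pm a$ be the two roots
of $\Sigma$ having $\pi$ on their wall, and let $u$ be an element of the root
group $U_a$. Since $s_i$ is not central in the Weyl group, some $i$-panel
$\pi_2$ has two chambers in $a$. Then $u$ fixes every chamber of $\pi_2$. By
thickness, there is a panel $\pi_1$ opposite to both $\pi$ and $\pi_2$. Let
$\ell_1$ and $\ell_2$ be the lines of $\pi_1$ and $\pi_2$.
By~\eqref{e:line}, non-opposition is a bijection between the lines of two
opposite panels. The composition of the four bijections
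$$
\ell\to\ell_1\to\ell_2\to\ell_1^u\to\ell
$$
is the permutation induced on $\ell$ by $u$. So this permutation is definable
from eight points, two on each line. The same holds for $u\in U_{-a}$.

The group $\langle U_a,U_{-a}\rangle$ induces on $\ell$ a transitive simple
group of type $\mathrm{PSL}_2$ or ${}^2B_2$. It has two generators, and each
of them is a product of boundedly many elements of $U_a\cup U_{-a}$. Hence a
bounded set defines a point of $\ell$ together with generators of a transitive
group on $\ell$. It therefore defines all points of $\ell$.\medskip

For each $i\in J$ fix an $i$-line, and let $A$ be a bounded set defining all
points of these lines. Let $\omega\ne\omega'$ be the points of chambers $d$
and $d'$. A reduced word for $\delta(d,d')$ contains some $s_j$ with $j\in J$.
Define $i\in J$ by $s_jw_0=w_0s_i$. With probability $1-O(1/q)$, a random
$i$-panel contains a chamber opposite to $d$. It then contains a unique
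chamber $c$ with $\delta(d,c)=w_0s_i$, and $c$ is uniform among the chambers
at this distance from $d$. The point of $c$ is not opposite to $\omega$.

We claim that $c$ is opposite to $d'$ with probability $1-O(1/q)$. The group
$T$ is transitive on the pairs of chambers at a given distance. So we may fix
$c$ and $d$, and let $d'$ be the end of a random gallery from $d$ whose type
is the chosen reduced word. At a step of type $s$, the current distance $w$ to
$c$ becomes $sw$ if $sw$ is longer than $w$. Otherwise it remains $w$ with
probability at least $1-1/q$. The only generator that lengthens $w_0s_i$ is
$s_j$, which takes it to $w_0$. The gallery has bounded length, so the claim
follows.

Thus, with probability $1-O(1/q)$, an $A^g$-definable point is opposite to
$\omega'$ and not to $\omega$, as required.

\subsection{The remaining types in $E_6$}
Up to a graph automorphism, $\Omega$ is the set of points or the set of lines
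of the geometry $\cP$ of type $E_{6,1}$. In this subsection, the words point
and line refer to $\cP$. We use the following facts, see
\cite[Section~10.8]{BCN} and~\cite[Section~4.9]{BV}.
\begin{itemize}
\item The collinearity graph has rank $3$ and valency $(1+o(1))q^{11}$, and
two distinct points have $O(q^8)$ common neighbors.
\item Pairwise collinear points span a singular subspace. The line through
collinear points $x,y$ is $\{x,y\}^{\perp\perp}$, where $\perp$ means
collinear or equal.
\item There is a singular subspace $\Pi\cong\mathrm{PG}(5,q)$. All points but
a proportion $O(1/q)$ are collinear with exactly one point of $\Pi$.
\end{itemize}

Given $A\subseteq\Omega$, call a point $x$ {\it known} if the set of elements
of $\Omega$ equal to $x$ or containing $x$ is $A$-definable. We claim that any
point becomes known after adding at most two elements to $A$. We also claim
that if two distinct lines meet and each contains two known points, then their
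common point is known.

If $\Omega$ is the set of points, both claims follow from the formula
$\{x,y\}^{\perp\perp}$. Let $\Omega$ be the set of lines. A line through two
known points is definable, so it suffices to show that the common point $x$ of
two definable lines $\beta,\gamma$ is known. A line that meets $\beta$ and
$\gamma$ and misses $x$ lies in a singular plane with $\beta$. Hence the set
$Y$ of lines through $x$ that lie in no singular plane with $\beta$ is
definable. It has $(1+o(1))q^{10}$ elements, whereas a line missing $x$ meets
at most $q+1$ lines through $x$. So the lines through $x$ are exactly those
meeting all lines of $Y$. This proves the claims.

Let $e_0,\ldots,e_5$ be a basis for $\Pi$, and let $\theta$ generate $\mF_q$.
The points $\langle e_i\rangle$, $\langle e_i+e_j\rangle$ and
$\langle e_0+\theta e_1\rangle$ generate $\Pi$ under intersection of joining
lines. Hence there is a bounded set $A$ for which all points of $\Pi$ are
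known. For each $y\in\Pi$, the set of elements of $\Omega$ that meet $y^\perp$
is then $A$-definable.

Let $\omega,\omega'\in\Omega$ be distinct, and let $x$ be a point of $\omega$
outside $\omega'$. With probability $1-O(1/q)$, the point $x$ has a unique
neighbor $y$ in $\Pi^g$, and $y$ is uniform among the neighbors of $x$. The
set $y^\perp$ meets $\omega$, and it meets $\omega'$ with probability
$O(q\cdot q^8/q^{11})$. This completes the proof of
Theorem~\ref{t:par}.\qed

\section{Classical groups of large dimension}\label{s:large}

Let $T$ be classical, with natural module $V$ of dimension $N$ over
$\mF_{q^u}$. Here $u=2$ in the unitary case and $u=1$ otherwise. Let $\hT$ be
the corresponding group $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$
or $\Omega(V)$. In this section and the next, all constants are absolute and
$N$ is large.

\begin{theorem}\label{t:large}
There is a constant $N_0$ such that $b(\cX)$ is bounded by an absolute
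constant whenever $G$ is non-standard and $N\ge N_0$.
\end{theorem}

\subsection{Reduction to two lemmas}
By Aschbacher's theorem (see~\cite{KL}), $H$ belongs to one of the classes
$\cC_2,\ldots,\cC_8,\cS$. Since $G$ is non-standard, $\cC_8$ occurs only for
linear $T$. For $H$ in $\cC_2$, $\cC_3$, $\cC_4$ or $\cC_5$, let $t$ be,
respectively, the number of summands, the degree of the field extension, the
smaller dimension of a tensor factor, or the degree of $\mF_{q^u}$ over the
subfield. We call $H$ {\it quadratic} if it lies in $\cC_8$, or if it lies in
$\cC_2$, $\cC_3$ or $\cC_5$ and $t=2$.

\begin{lemma}\label{l:nonquad}
If $H$ is not quadratic, then $\rho(\cX)\le q^{-\eps N}$.
\end{lemma}

\begin{lemma}\label{l:quad}
If $H$ is quadratic, then $\rho(\beta,\beta^x)\le q^{-\eps N}$ for all
$\beta\in\Omega$ and $x\in\hT$ such that $\rk(x-1)\le8$ and $\beta^x\ne\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:large}]
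Let $\cU=\{x\in\hT:\ \rk(x-1)\le4\}$. This set has $q^{O(N)}$ elements and
contains the root elements. By the Bruhat decomposition, every element of
$\hT$ is a product of $O(N^2)$ of them. So the pairs $(\omega,\omega^x)$ with
$x\in\cU$ form a symmetric relation $s$ of $\cX$ whose valency and diameter
are at most $q^{O(N)}$. The two lemmas give $\rho_s\le q^{-\eps N}$. By
Theorem~\ref{t:local}, it remains to check that $\rho(\cX)\le2/3$ when $H$ is
quadratic.

Let $K$ be the last term of the derived series of $H$. It is a product of one
or two classical groups and is generated by images of elements of $\cU$. If
$K$ fixes a point $\beta$, then it is also the last term of the derived series
of $G_\beta$, whence $\beta=\alpha$. So for each $\beta\ne\alpha$ there is
$x\in\cU$ that fixes $\alpha$ and moves $\beta$. A point distinguishing $\beta$
and $\beta^x$ distinguishes one of them from $\alpha$. Since
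$\rho(\alpha,\beta^x)=\rho(\alpha,\beta)$, we obtain
$$
1-q^{-\eps N}\le1-\rho(\beta,\beta^x)\le2(1-\rho(\alpha,\beta)).\qedhere
$$
\end{proof}

Lemma~\ref{l:nonquad} is proved in the rest of this section, and
Lemma~\ref{l:quad} in the next one.

\subsection{Conjugacy classes}
We repeatedly use a consequence of Witt's lemma. In the linear case, the word
vector in it means an element of $V$ or of $V^*$.
\begin{enumerate}
\item[(W)] If a vector lies outside the span of $j\le N/4$ given vectors, then
its orbit under their pointwise stabilizer in $\hT$ has at least
$|V|\,q^{-uj-O(1)}$ elements.
\end{enumerate}

For $y\in\mathrm{GL}(V)$, let $\nu(y)$ be the least codimension of an
eigenspace of $y$ over $\overline{\mF}_q$, and let $d(y)$ be the codimension
of its centralizer in $\End(V)$. Both are well defined on $\mathrm{PGL}(V)$.
For $y\in\aut(T)\setminus\mathrm{PGL}(V)$, put $\nu(y)=N$. Let
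$m_{\lambda j}(y)$ be the number of Jordan blocks of $y$ with eigenvalue
$\lambda$ and size at least $j$. Then
\begin{equation}\label{e:d}
d(y)=N^2-\sum_{\lambda,j}m_{\lambda j}(y)^2\ge N\nu(y).
\end{equation}
Put $\kappa=1$ for linear and unitary groups, and $\kappa=1/2$ otherwise.

\begin{lemma}\label{l:classes}
The following statements hold.
\begin{enumerate}
\item There is a constant $c_0>0$ such that $|y^T|\ge q^{c_0N\nu(y)}$ for all
$y\in\aut(T)$.
\item $|y^{\hT}|=q^{\kappa d(y)+O(\nu(y))}$ for all $y\in\hT$.
\item For $s\ge1$, the elements with $\nu(y)\le s$ form $q^{O(s)}$ classes of
$\hT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\ne1$ be induced by a semilinear map, also denoted by $y$. Take a
maximal system $v_1,\ldots,v_j$ such that the $2j$ vectors $v_i,yv_i$ are
linearly independent, and let $Z$ be their span. Then
$yv\in Z+\langle v\rangle$ for all $v\notin Z$. If $j<N/4$, this forces $y$ to
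be linear and to act as a scalar modulo $Z$ on a complement of $Z$. In any
case $j\ge\nu(y)/4$.

Keep $j'=\min\{j,\lfloor N/8\rfloor\}$ of the vectors $v_i$, and conjugate $y$
by their pointwise stabilizer. By (W), the conjugates map these vectors to at
least $q^{j'N/2}$ different tuples. At most $q^2$ conjugates have the same
image in $\aut(T)$, and (1) follows. If $y$ interchanges $V$ and $V^*$, the
same argument works for any independent vectors $v_i$.

(2) This is read off from the orders of centralizers, given in~\cite{Wa} and,
for even $q$, in~\cite{LSe}. The class of $y$ in the algebraic group has
dimension $\kappa d(y)+O(\nu(y))$. The order of a centralizer differs from $q$
raised to its dimension by a bounded factor for each type of Jordan block, and
there are at most $O(\nu(y)+1)$ types.

(3) Such an element is a scalar on a direct summand of $V$ of codimension
$O(s)$ with an invariant complement; the sum is orthogonal if there is a form.
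It remains to use that a classical group of dimension $j$ has $q^{O(j)}$
classes~\cite{FG}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:nonquad}}
Let $f(s)$ be the number of nontrivial $y\in H$ with $\nu(y)\le s$. Suppose
that
\begin{equation}\label{e:f}
f(s)\le q^{c_0sN/4}\quad\text{for all }s\ge1.
\end{equation}
Then $\eta(G,H)\le\sum_sf(s)^2q^{-c_0sN}\le q^{-\eps N}$, and
Lemma~\ref{l:eta} gives the result. We first verify~\eqref{e:f} in all cases
except $\cC_2,\ldots,\cC_5$ with bounded $t$.\medskip

Let $H\in\cS$. Suppose first that $V$ is the fully deleted permutation module
of an alternating group, so that $H\le S_{N+2}$. An element with
$\nu(y)\le s$ moves $O(s)$ letters, whence $f(s)\le N^{O(s)}$. In all other
cases $|H|\le q^{6N}$ by~\cite{Li}, and $\nu(y)\ge\sqrt N/2$ for all
nontrivial $y\in H$ by~\cite[Theorem~7.1]{GS}. Either way~\eqref{e:f} holds.

If $H\in\cC_6$, or $H\in\cC_7$ with at least three tensor factors, then
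$|H|\le q^{o(N)}$. For a tensor product, triangularizing one factor shows that
\begin{equation}\label{e:tensor}
\nu(y_1\otimes y_2)\ge\max\{\nu(y_1)\dim V_2,\ \nu(y_2)\dim V_1\}.
\end{equation}
If $H\in\cC_7$ with two factors, then $|H|\le q^{O(N)}$. Here
$\nu(y)\ge\sqrt N/2$ for all $y\ne1$: this follows from~\eqref{e:tensor}, and
an element interchanging the factors has $\nu(y)\ge(N-\sqrt N)/2$.
So~\eqref{e:f} holds in these cases too.

Let $H$ lie in $\cC_2,\ldots,\cC_5$. We claim that
\begin{equation}\label{e:ft}
f(s)\le(Nq)^{O(s)}q^{O(sN/t)}.
\end{equation}
For $s\ge N/4$, the right-hand side bounds $|H|$. For $s<N/4$, an element with
$\nu(y)\le s$ has a linear representative with $\rk(y-1)\le s$, and we count
these.
\begin{itemize}
\item In $\cC_2$, it moves at most $2st/N$ summands, each of dimension $N/t$.
The ranks of $y-1$ on the other summands add up to at most $s$.
\item In $\cC_3$, it is linear over the larger field, and $y-1$ is a matrix of
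size $N/t$ and rank at most $s/t$ over that field.
\item In $\cC_4$, its factors, of sizes $t\le\sqrt N$ and $N/t$, satisfy
$\nu(y_1)\le st/N$ and $\nu(y_2)\le s/t$ by~\eqref{e:tensor}.
\item In $\cC_5$, the matrix $y-1$ has entries in the subfield.
\end{itemize}
Over a field of order $q_1$ there are at most $q_1^{2ij}$ matrices of size $i$
and rank at most $j$. This gives~\eqref{e:ft}. Hence there is a constant $t_0$
such that~\eqref{e:f} holds for $t>t_0$.\medskip

Finally, let $t\le t_0$. Since $H$ is not quadratic, $t\ge3$ or $H\in\cC_4$.
Let $\hK\le\hT$ be the product of the quasisimple classical groups acting on
the $t$ summands ($\cC_2$), or the quasisimple classical group over the larger
field ($\cC_3$), on the larger tensor factor ($\cC_4$), or over the subfield
($\cC_5$). All these groups have the same $\kappa$ as $T$, see
\cite[Sections~4.2--4.5]{KL}. The image $K$ of $\hK$ in $T$ is normal in $H$,
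and $|H:K|\le q^{O(1)}$. Every proper subgroup of $K$ has index at least
$q^{\eps N}$; this applies to $K\cap K^x$ for $x\notin H$. By~\eqref{e:pass}
and Lemma~\ref{l:eta}, it suffices to prove that $\eta(T,K)\le q^{-\eps N}$.

Let $y\in\hK$. In the first three classes, $y$ is conjugate over
$\overline{\mF}_q$ to a direct sum $y_1\oplus\cdots\oplus y_t$ of blocks of
size $N/t$, and $\nu(y_i)\le\nu(y)$. The blocks are Galois conjugate in
$\cC_3$ and equal in $\cC_4$. Since
$m_{\lambda j}(y)=\sum_im_{\lambda j}(y_i)$, formula~\eqref{e:d} and the
Cauchy--Schwarz inequality give $d(y)\ge t\sum_id(y_i)$. Apply
Lemma~\ref{l:classes}(2) to the factors of $\hK$. The main term of
$\log_q|y^{\hK}|$ is at most $\kappa d(y)/t$ in $\cC_2$, $\cC_3$ and $\cC_5$,
and at most $\kappa d(y)/t^2$ in $\cC_4$. So in all cases
$$
|y^{\hK}|\le q^{\kappa d(y)/3+O(\nu(y))}.
$$
By Lemma~\ref{l:classes}(3), the elements of $K$ with $\nu(y)=s$ form
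$q^{O(s)}$ classes of $K$. Hence a class of $T$ containing such an element $y$
contributes at most $q^{O(s)-\kappa d(y)/3}$ to $\eta(T,K)$, and there are
$q^{O(s)}$ such classes. By~\eqref{e:d},
$$
\eta(T,K)\le\sum_{s\ge1}q^{O(s)-\kappa sN/3}\le q^{-\eps N}.
$$
This proves the lemma.\qed

\section{Proof of Lemma~\ref{l:quad}}\label{s:quad}

We may assume that $\beta=\alpha$. Let $\hK$ be the last term of the derived
series of $\hT_\alpha$. The plan is to attach an operator to each point and
to compare the characteristic polynomials of differences of these operators.

\subsection{The operator of a quadratic subgroup}
Put $M=V\oplus V^*$ if $T$ is linear, and $M=V$ otherwise. Put
$k=\mF_{\sqrt q}$ if $H$ has type $\mathrm{GL}_N(\sqrt q)$,
$\mathrm{U}_N(\sqrt q)$, $\mathrm{Sp}_N(\sqrt q)$ or $\mathrm{O}_N(\sqrt q)$,
and $k=\mF_q$ otherwise. From now on $M$ is regarded as a vector space over
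$k$.

Let $B$ be the trace to $k$ of the bilinear or hermitian form of $V$; in the
linear case, take the symmetric form on $M$ given by the pairing of $V$ with
$V^*$. Then $B$ is nondegenerate, $\hT$-invariant, and symmetric or
skew-symmetric. Adjoints with respect to $B$ are denoted by~$*$. Put
$$
D=\End_{k\hT}(M),\qquad R=\End_{k\hK}(M).
$$
Thus $D=\mF_q\times\mF_q$ in the linear case, and $D=\mF_{q^u}$ otherwise.
Both algebras are closed under~$*$. Define $\sigma\in R$ as follows:
\begin{itemize}
\item in $\cC_2$, it is the projection onto one summand along the other;
\item in $\cC_3$, it is the multiplication by a generator of $\mF_{q^2}$
(this case does not occur for unitary $T$);
\item in $\cC_5$, it is the semilinear involution whose fixed vectors form
the natural module over the subfield;
\item in $\cC_8$, it is the involution interchanging $V$ and $V^*$ by means of
the form preserved by $\hK$.
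\end{itemize}
In the first three cases, $\sigma$ acts on $V^*$ by the transposed map when
$T$ is linear. The descriptions in~\cite[Sections~4.2, 4.3, 4.5 and~4.8]{KL}
give the following properties in every characteristic.
\begin{enumerate}
\item[(R1)] $M$ is a direct sum of natural modules of the classical factors of
$\hK$ and of their duals. In particular, $R$ is semisimple, and every nonzero
$k\hK$-submodule of $M$ has at least $q^{N/4}$ elements.
\item[(R2)] $R$ is a free right $D$-module with basis $1,\sigma$. There is an
automorphism $d\mapsto\bar d$ of $D$ of order at most $2$ such that
$\sigma d=\bar d\sigma$.
\item[(R3)] $\sigma^2\in a\sigma+k$ and $\sigma^*\in\delta\sigma+k$ for some
$a\in k$ and $\delta\in\{1,-1\}$.
\item[(R4)] The centralizer of $\sigma$ in $\hT$ fixes $\alpha$.
\end{enumerate}
For (R3), note that $\sigma^*$ is $\sigma$ or $a-\sigma$ in $\cC_2$ and
$\cC_3$, while $\sigma^2=1$ and $\sigma^*=\pm\sigma$ in $\cC_5$ and $\cC_8$.

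Let $Z$ be an $R$-submodule of $M$ of bounded dimension. By (R1), the
$\hK$-module $\Hom_R(Z,M)$ is a direct sum of boundedly many natural modules
and their duals. Injective maps correspond to linearly independent tuples of
vectors. Applying (W) to the factors of $\hK$, we obtain the first part of the
following statement.
\begin{enumerate}
\item[(R5)] The maps $h|_Z$, $h\in\hK$, form a proportion at least $q^{-O(1)}$
of $\Hom_R(Z,M)$. For $0\ne v\in Z$, the image of $v$ under a random element
of $\Hom_R(Z,M)$ is uniform in a set of size at least $q^{N/4}$.
\end{enumerate}
The second part holds because these images form a nonzero $k\hK$-submodule.

For $g\in\hT$, put $\tau_g=g^{-1}\sigma g-\sigma$ and $W_g=\tau_gM$. The
operator $\sigma+\tau_g$ satisfies the same relations as $\sigma$ in (R2)
and~(R3). Subtracting them, we get
\begin{equation}\label{e:tau}
\sigma\tau_g+\tau_g\sigma=a\tau_g-\tau_g^2,\qquad
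\tau_gd=\bar d\tau_g,\qquad \tau_g^*=\delta\tau_g.
\end{equation}
It follows that $\tau_g^2$ centralizes $R$, that $W_g$ is an $R$-submodule,
and that $\ker\tau_g=W_g^\perp$. Hence the formula
$$
\Gamma_g(\tau_gv,w)=B(v,w),\qquad v\in M,\ w\in W_g,
$$
defines a nondegenerate bilinear form $\Gamma_g$ on $W_g$.

Let $x$ be as in Lemma~\ref{l:quad}, and put $W=W_x$. The dimension of $W$ is
bounded, and $W\ne0$ by (R4).

\begin{lemma}\label{l:double}
For all but a proportion $q^{-\eps N}$ of the elements $h\in\hK$, the
$R$-module $W_y$ with $y=xhx^{-1}$ is isomorphic to $W\oplus W$.
\end{lemma}

\begin{proof}
By (R5), we may assume that $W\cap h^{-1}W=0$. Then the kernels of $\tau_x$ and
$h^{-1}\tau_xh$ span $M$. Since $x^{-1}\tau_yx=h^{-1}\tau_xh-\tau_x$, we get
$x^{-1}W_y=W\oplus h^{-1}W$. Thus $W_y$ is isomorphic to $W\oplus h^{-1}W$ with
the twisted action, in which $r\in R$ acts as $x^{-1}rx$.

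The subspace $W$ is invariant under both actions. The two actions coincide on
$M/W$ and are isomorphic on $M$. By semisimplicity they are isomorphic on $W$.
So the twisted module $W\oplus h^{-1}W$ has a submodule isomorphic to $W$ with
quotient isomorphic to $h^{-1}W\cong W$.
\end{proof}

\subsection{Free homomorphisms}
Put $Y=\Hom_R(W,M)$. Let $l$ be a positive integer, and write $\tau=\tau_g$.
We call $\ba\in Y$ {\it free} (for $g$) if the map
$$
W^{2l+1}\to M,\qquad(w_0,\ldots,w_{2l})\mapsto\sum_j\tau^j\ba w_j
$$
is injective. In the next proof a random element is revealed one vector at a
time, as in~\cite{EJ}.

\begin{lemma}\label{l:free}
If $l\le\eps N$, then for random $g\in\hT$ and $\ba\in Y$ the map $\ba$ is
free with probability at least $1-q^{-N/5}$.
\end{lemma}

\begin{proof}
By (R5), the map $\ba$ is injective with probability $1-q^{O(1)-N/4}$. Fix an
injective $\ba$, and put $U_{-1}=0$ and $U_j=\sum_{i\le j}\tau^i\ba W$. We must
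show that $\dim U_{j+1}/U_j=\dim U_j/U_{j-1}$ for $0\le j<2l$. Put $g_j=g$ for
even $j$ and $g_j=1$ for odd $j$. By~\eqref{e:tau}, the space $U_j$ is
invariant under $R$ for even $j$, and under $g^{-1}Rg$ for odd $j$. Hence
$g_jU_{j-1}$ is an $R$-module and
$$
g_jU_{j+1}=R\,g_jU_j.
$$

We reveal the restrictions of $g$ to $U_0,U_1,\ldots$ in turn. For even $j$,
the restriction to $U_{j-1}$ determines $U_j$. Write $U_j/U_{j-1}$ as a direct
sum of simple $D$-modules. For each summand, choose a generator lying in $eM$
for a primitive idempotent $e$ of $D$, and reveal the images $v_1,v_2,\ldots$
of these generators under $g$ one by one. For odd $j$, the restriction to
$U_{j-1}$ determines $gU_j$. We then do the same with $gU_j/gU_{j-1}$ and
$g^{-1}$.

In both cases $g_jU_j=g_jU_{j-1}\oplus\bigoplus_iDv_i$. Let $Z_i$ be the
$R$-module generated by $g_jU_{j-1}$ and $v_1,\ldots,v_{i-1}$. Call
$v_i\in eM$ {\it bad} if $rv_i\in Z_i$ for some nonzero $r\in Re$. By (R2),
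$\dim Re=2\dim De$. So if no $v_i$ is bad, then
$\dim U_{j+1}/U_{j-1}=2\dim U_j/U_{j-1}$, as required.

For nonzero $r\in Re$, the set $r(eM)$ is a nonzero $k\hK$-submodule. By (R1),
the bad vectors form a proportion at most
$|R|\,|Z_i|\,q^{-N/4}=q^{O(l)-N/4}$ of $eM$. Given what was revealed before,
$v_i$ is uniform in an orbit of the pointwise stabilizer of $O(l)$ vectors, and
it lies outside their span. By (W), this orbit is a proportion at least
$q^{-O(l)}$ of $eM$. As $O(l)$ vectors are revealed, one of them is bad with
probability at most $q^{O(l)-N/4}$.
\end{proof}

Let $E$ be the extension of $k$ of degree $l$. Extend all operators and forms
$E$-linearly. Fix $g$ and an element $\mu$ such that $E=k(\mu)$ and $\mu$ is
not an eigenvalue of $z=\tau^2$. For $\ba,\bb\in Y$, define two $E$-valued
bilinear forms on $W$ by
$$
\Phi_j(\ba,\bb)(w,w')=B\bigl(\tau^j(\mu-z)^{-1}\ba w,\ \bb w'\bigr),
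\qquad j=0,1.
$$
The pair $\Phi=(\Phi_0,\Phi_1)$ depends $k$-bilinearly on $\ba$ and $\bb$. Put
$\Xi=(B|_W,\ \mu\Gamma_x)$.

\begin{lemma}\label{l:line}
If $\ba$ is free, then for every $\theta\in E$ there is $\bb\in Y$ such that
$\Phi(\ba,\bb)=\theta\,\Xi$.
\end{lemma}

\begin{proof}
Let $f$ be the minimal polynomial of $\mu$ over $k$, and write
$$
f(X)=(\mu-X)\sum_{i<l}e_iX^i.
$$
The coefficients $e_i$ form a basis of $E$ over $k$. So there is a $k$-linear
map $\phi:E\to k$ such that the numbers $c_i=\phi(\mu^i)$ satisfy
$\sum_{i<l}e_ic_i=\theta$. Substitute $c_i$ for $X^i$ in the displayed
identity. Since $\phi(f(\mu))=0$, this gives $\sum_{i<l}e_ic_{i+1}=\mu\theta$.

The operator $f(z)$ is invertible and commutes with $R$ and $\tau$. Hence
$\ba'=f(z)^{-1}\ba$ is a free element of $Y$, and
$(\mu-z)^{-1}\ba=\sum_ie_iz^i\ba'$. Let $\tau_x^{-1}:W\to M/W^\perp$ be the
inverse of the bijection induced by $\tau_x$. By freeness, we can define a
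$k$-linear map $\psi$ from the $R$-module $\sum_{j\le2l}\tau^j\ba'W$ to
$M/W^\perp$ by
$$
\psi(z^i\ba'w)=c_iw\quad(i\le l),\qquad
\psi(z^i\tau\ba'w)=c_{i+1}\tau_x^{-1}w\quad(i<l).
$$
This map is $R$-linear. Indeed, it commutes with $D$ by~\eqref{e:tau}. The
first identity in~\eqref{e:tau}, applied to $\tau$ and to $\tau_x$, gives
\begin{align*}
\sigma z^i\tau\ba'w&=z^i\tau\ba'(a-\sigma)w-z^{i+1}\ba'w,\\
\sigma\tau_x^{-1}w&=\tau_x^{-1}(a-\sigma)w-w\pmod{W^\perp},
\end{align*}
so $\psi$ commutes with $\sigma$ too.

Since $R$ is semisimple, $\psi$ extends to an $R$-linear map $M\to M/W^\perp$.
Define $\bb$ by $B(v,\bb w')=B(\psi v,w')$ for $v\in M$ and $w'\in W$. Then
$\bb\in Y$, because $R^*=R$. Finally,
$$
\Phi_0(\ba,\bb)=\sum_ie_ic_i\,B|_W=\theta B|_W,\qquad
\Phi_1(\ba,\bb)=\sum_ie_ic_{i+1}\Gamma_x=\theta\mu\Gamma_x.\qedhere
$$
\end{proof}

\subsection{Characteristic polynomials}

\begin{lemma}\label{l:det}
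If $y\in\hT$ and the $R$-module $W_y$ is isomorphic to $W\oplus W$, then
$\rho_{\hK}(y)\le q^{-\eps N}$.
\end{lemma}

\begin{proof}
If $\hK yg^{-1}\hK=\hK g^{-1}\hK$, then $\tau_{yg^{-1}}$ and $\tau_{g^{-1}}$
are conjugate. Conjugation by $g$ takes them to $\tau_y-\tau_g$ and $-\tau_g$.
Moreover, the distribution of $\tau=\tau_g$ is invariant under conjugation by
$\hK$. So $\rho_{\hK}(y)$ is at most the probability that
$\tau-h\tau_yh^{-1}$ is conjugate to $\tau$, for random $g\in\hT$ and
$h\in\hK$.

Let $l=\lfloor\eps_1N\rfloor$, where the small constant $\eps_1$ is chosen at
the end. Choose $\lambda$ at random among the elements with $E=k(\lambda^2)$;
there are at least $|E|/2$ of them. The element $\mu=\lambda^2$ is an
eigenvalue of $z=\tau^2$ with probability $O(N/|E|)$, and we discard this
event. For $\iota\in\Hom_R(W_y,M)$, define a form on $W_y$ by
$$
\Theta_\iota(w,w')=B\bigl((\lambda-\tau)^{-1}\iota w,\ \iota w'\bigr).
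$$
The operator $\tau_yh^{-1}(\lambda-\tau)^{-1}h$ has image in $W_y\otimes E$.
So, by the definition of $\Gamma_y$,
$$
\frac{\det(\lambda-\tau+h\tau_yh^{-1})}{\det(\lambda-\tau)}
=\det\bigl(1+\tau_yh^{-1}(\lambda-\tau)^{-1}h\bigr)
=\frac{\det(\Gamma_y+\Theta_\iota)}{\det\Gamma_y},
\qquad\iota=h|_{W_y}.
$$
We must therefore bound the probability that
\begin{equation}\label{e:det}
\det(\Gamma_y+\Theta_\iota)=\det\Gamma_y.
\end{equation}
By (R5), at the cost of a factor $q^{O(1)}$ we may take $\iota$ uniform in
$\Hom_R(W_y,M)$. After identifying $W_y$ with $W\oplus W$, this means that
$\iota=(\ba,\bb)$ with independent random $\ba,\bb\in Y$.

Fix $g$ and $\lambda$. The matrix of $\Theta_\iota$ has two diagonal blocks
$P(\ba)$ and $P(\bb)$, each depending on one variable only. Since
$(\lambda-\tau)^{-1}=(\lambda+\tau)(\mu-z)^{-1}$ and $\tau^*=\delta\tau$, we
have
$$
\Theta_\iota=\begin{pmatrix}
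P(\ba)&\lambda\Phi_0+\Phi_1\\
\pm(\lambda\Phi_0+\delta\Phi_1)^{\top}&P(\bb)
\end{pmatrix},
$$
where $\Phi=\Phi(\ba,\bb)$ and the sign is that of the symmetry of $B$. If
$\Phi$ is replaced by $\Phi+\theta\,\Xi$, this matrix changes by
$$
\theta\lambda\begin{pmatrix}
0&B|_W+\lambda\Gamma_x\\
\pm(B|_W+\delta\lambda\Gamma_x)^{\top}&0
\end{pmatrix}.
$$
The last matrix is invertible. Indeed, $\det(B|_W+X\Gamma_x)$ is a nonzero
polynomial over $k$ of degree $\dim W<l$, while $\pm\lambda$ has degree $l$. So
the left-hand side of~\eqref{e:det} becomes a polynomial in $\theta$ of degree
exactly $2\dim W$. For random $\theta\in E$, the modified equation holds with
probability $O(1/|E|)$.

It remains to compare the distributions of the triples
\begin{equation}\label{e:triples}
(P(\ba),P(\bb),\Phi)\quad\text{and}\quad(P(\ba),P(\bb),\Phi+\theta\,\Xi).
\end{equation}
Let $\pi_g$ be the proportion of elements of $Y$ that are not free. Let $\chi$
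be a character of the additive group of pairs of $E$-valued forms on $W$, and
suppose that $\chi$ is nontrivial on $E\,\Xi$. By Lemma~\ref{l:line},
$\mE_\bb\,\chi(\Phi(\ba,\bb))=0$ for every free $\ba$. Hence, for any functions
$f_1,f_2:Y\to\{0,1\}$, the Cauchy--Schwarz inequality gives
$$
\bigl|\mE_{\ba,\bb}\,f_1(\ba)f_2(\bb)\chi(\Phi(\ba,\bb))\bigr|^2
\le\mE_{\ba,\ba'}\bigl|\mE_\bb\,\chi(\Phi(\ba-\ba',\bb))\bigr|\le\pi_g.
$$
Take for $f_1$ and $f_2$ the indicators of given values of $P$, and apply
Fourier inversion in the third coordinate. Averaging over $\theta$ removes
exactly the characters that are nontrivial on $E\,\Xi$. So the two
triples~\eqref{e:triples} take any given value with probabilities differing by
at most $\sqrt{\pi_g}$. They take $|E|^{O(1)}$ values in all.

By Lemma~\ref{l:free}, $\mE_g\sqrt{\pi_g}\le q^{-N/10}$. Collecting the
estimates, we obtain
$$
\rho_{\hK}(y)\le q^{O(1)}\Bigl(\frac N{|E|}+|E|^{O(1)}q^{-N/10}\Bigr).
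$$
The implied constants do not depend on $\eps_1$, and
$q^{l/2}\le|E|\le q^l$. The lemma follows if $\eps_1$ is small enough.
\end{proof}

To finish the proof of Lemma~\ref{l:quad}, apply Lemma~\ref{l:pass} to
$L=\hT$ and its subgroup $\hK$. The image $K$ of $\hK$ is normal in $H$, so we
can take $m=|H:K|^2|Z(\hT)|\le q^{O(1)}$. Lemmas~\ref{l:double}
and~\ref{l:det} now give
$$
\rho(\alpha,\alpha^x)^2\le q^{O(1)}\,\mE_{h\in\hK}\,\rho_{\hK}(xhx^{-1})
\le q^{-\eps N},
$$
as required.\qed

\section{Proof of Theorem~\ref{t:alt}}\label{s:alt}

Here $G$ is $A_N$ or $S_N$. The group $H$ is primitive on $\{1,\ldots,N\}$ and
does not contain $A_N$. Let $f(s)$ be the number of elements of $H$ that move
exactly $s$ letters. We claim that, for large $N$,
\begin{equation}\label{e:alt}
f(s)=0\ \text{ for }0<s<\sqrt N/2,\qquad f(s)\le2^{s/4}\ \text{ for all }s.
\end{equation}
By~\cite{Ma}, $|H|<50N^{\sqrt N}$. This proves~\eqref{e:alt} if every
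nontrivial element of $H$ moves at least $N/3$ letters.

Otherwise, by~\cite[Theorem~2]{LSa}, $H\le S_a\wr S_r$ with $a\ge5$, and the
letters are the $r$-tuples of $i$-subsets of an $a$-set. Here $i\le a/2$ and
$(i,r)\ne(1,1)$, so $ar\le2\sqrt N$. Let $y\in H$ move $j$ points in the
imprimitive action of degree $ar$. If $y$ permutes the $r$ factors
nontrivially, it moves at least half of the letters. If not, it moves at least
$j/r$ points in some factor. A random point of a random $i$-subset of this
factor is then mapped outside the subset with probability at least $j/(2ar)$.
In both cases $y$ moves at least $jN/(2ar)\ge j\sqrt N/4$ letters. Since
$j\ge2$ for $y\ne1$, and at most $(ar)^{2j}\le(4N)^j$ elements move at most
$j$ points, \eqref{e:alt} follows.

A permutation $y$ moving $s$ letters admits $j\ge s/3$ disjoint pairs
$\{v,v^y\}$. Conjugating $y$ by the even permutations of the $j$ letters $v^y$
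gives $j!/2$ different elements, and $j!/2\ge2^s$ for large $s$. Hence
$$
\eta(G,H)\le\sum_{s\ge\sqrt N/2}f(s)^2\,2^{-s}\le2^{-\eps\sqrt N},
$$
and $\rho(\cX)\le2^{-\eps\sqrt N}$ by Lemma~\ref{l:eta}. The pairs
$(\omega,\omega^x)$, where $x$ is a $3$-cycle, form a relation of $\cX$ of
valency and diameter at most $N^3$. Theorem~\ref{t:local} with $t=1$ gives
$b(\cX)\le2$. Since $H\ne1$, we also have $b(\cX)\ge b(G)\ge2$.\qed

\section{Proof of Theorem~\ref{t:alg}}

We argue as in~\cite{PV}. Let $\cX$ be the given configuration. One can check
in polynomial time whether the colors of the second graph form a coherent
configuration $\cX'$, and whether the correspondence of colors is an algebraic
isomorphism $\varphi:\cX\to\cX'$. If not, there are no isomorphisms. Otherwise
the required maps are the bijections inducing $\varphi$. By
\cite[Theorem~3.5]{P12}, they can be listed in time $(bn)^{O(b)}$, where
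$b=b(\cX)$. This is polynomial in $n$ by Theorem~\ref{t:base}.\qed

\end{document}
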